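\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\boldsymbol}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{CANONICAL SEPARATION OF VARIABLES FOR THE KOVALEVSKAYA GYROSTAT
ON THE BUNDLE OF BRACKETS AND IN TWO FIELDS}

\begin{abstract}
Canonical separating variables are constructed for the Kovalevskaya gyrostat,
and for Sokolov's extension of it, on the bundle of brackets containing $e(3)$,
$so(4)$ and $so(3,1)$. The gyrostatic moment and the area constant are both
arbitrary. The motion reduces to Abel equations for two points on a curve of
genus three. Canonical separating variables are also found for the Kovalevskaya
gyrostat in two constant fields, which has three degrees of freedom. In both
problems the coordinates are the roots of an explicit polynomial whose
coefficients contain one square root.
\end{abstract}

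S.\,V.\,Kovalevskaya integrated her top by means of two variables that satisfy
Abel equations~\cite{kov}. These variables commute, and together with suitable
momenta they give a \emph{canonical separation}: Darboux coordinates in which
each conjugate pair is tied to the integrals by an equation of its own. Komarov
and Kuznetsov~\cite{KK} and Borisov, Mamaev and Kholmskaya~\cite{BMK} extended
this separation from $e(3)$ to a bundle of brackets. It is noted in~\cite{BMK}
that their reduction to the Neumann system fails once the gyrostatic term of
Komarov and Yehia~\cite{Kom,Yeh} is added.

For the gyrostat on $e(3)$, canonical separations are known when the area
constant is zero~\cite{Kuz,Tsi}. For other values, Komarov and
Tsiganov~\cite{KT} mapped the flow to the Clebsch flow, so that K\"otter's
solution applies. Their map is not Poisson, and they left the construction of
separating variables and momenta open. For the same reason the separation of
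the Clebsch system in~\cite{FMS} concerns a different bracket. Marikhin and
Sokolov~\cite{MS} obtained a partial separation, with the action written as a
sum over three points subject to a constraint. Sokolov's extension of the
top~\cite{Sok} was separated in~\cite{KST} on $e(3)$ without a gyrostat; the
case of $so(4)$ was left open there.

The gyrostat in two constant fields has a Lax pair, found by Reyman and
Semenov-Tian-Shansky, which linearizes the flow on a Jacobian~\cite{RS,BRS}.
Separating variables have been found on invariant submanifolds of lower
dimension~\cite{KS,Kh}. To our knowledge none have been given for the full
system, even without the rotor.

Section~1 gives a canonical separation on the bundle, with the gyrostatic and
Sokolov terms and any area constant. Section~2 gives one for two fields. Like
the variables of~\cite{Kuz}, ours are complex in general. We work on the
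complexified phase space and choose branches of algebraic functions locally.

\medskip\centerline{\rule{2cm}{0.4pt}}\medskip

The bundle $\mathcal L_x$ and its Casimir functions are
\begin{equation}\label{br}
\begin{gathered}
\{M_i,M_j\}=-\varepsilon_{ijk}M_k,\quad
\{M_i,\gamma_j\}=-\varepsilon_{ijk}\gamma_k,\quad
\{\gamma_i,\gamma_j\}=-x\varepsilon_{ijk}M_k,\\
l=(\bs M,\bs\gamma),\qquad c=x\bs M^2+\bs\gamma^2 .
\end{gathered}
\end{equation}
The time evolution is $\dot f=\{f,H\}$.

\section{The Kovalevskaya Gyrostat on the Bundle}

\subsection{Integrals and Equations of Motion}

We take Sokolov's Hamiltonian in the form used in~\cite{KST}:
\begin{equation}\label{ham}
\begin{gathered}
h=2H=M_1^2+(1-\kappa)M_2^2+2M_3N+2y_1,\\
N=M_3-\lambda,\qquad \bs y=r\bs\gamma+b\,\bs\gamma\times\bs M,\qquad
\kappa=xb^2 .
\end{gathered}
\end{equation}
Here $r,b,\lambda$ are constants. The Kovalevskaya gyrostat is the case $r=1$,
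$b=0$. We assume that $\theta^2=1+\kappa\ne0$ and put
$$
\mu=\lambda/\theta^2,\qquad G=\bs M^2,\qquad \bs J=\bs M\times\bs y .
$$
Then $(\bs M,\bs y)=\ell$ and $\bs y^2+x_0G+\kappa G^2=c_0$, where
$$
\ell=rl,\qquad x_0=r^2x-b^2c,\qquad c_0=r^2c-b^2l^2
$$
are Casimir functions. Clearly $\{M_i,y_j\}=-\varepsilon_{ijk}y_k$. The
conditions $\{\bs y,\ell\}=\{\bs y,c_0\}=0$ then give
$\{y_i,y_j\}=-\varepsilon_{ijk}(x_0+2\kappa G)M_k$. Hence
\begin{equation}\label{eom}
\begin{gathered}
\dot M_1=M_2(\theta^2M_3-\lambda),\quad \dot M_2=y_3-NM_1,\quad
\dot M_3=-\kappa M_1M_2-y_2,\\
\dot y_3=(1-\kappa)M_2y_1-M_1y_2-(x_0+2\kappa G)M_2 .
\end{gathered}
\end{equation}
We write the additional integral as
\begin{equation}\label{k}
k=y_1^2+y_3^2+2NJ_2+N^2G+2\ell M_1+(x_0+\kappa G)M_2^2 .
\end{equation}

Let $m=\theta M_2$ and $\rho=M_1^2+m^2$, so that
$(h-\rho)/2=y_1+M_3N-\kappa M_2^2$. Put
$$
F(M_1,m)=k-\tfrac14(h-\rho)^2-2\ell M_1-\xi m^2,\qquad
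\theta^2\xi=x_0+\kappa h+\kappa\lambda\mu .
$$
A prime will denote $\theta^{-1}d/dt$. By~(\ref{eom}), $M_1'=m(M_3-\mu)$ and
$m'=y_3-NM_1$, and~(\ref{k}) is equivalent to $M_1'^2+m'^2=F$. Differentiating
$M_1'$, $m'$ and eliminating $y_1$, $M_2y_2$ by means of $h$, $\ell$, we find
\begin{equation}\label{newton}
M_1''=\tfrac12F_{M_1}+(2M_3-\mu)m',\qquad
m''=\tfrac12F_m-(2M_3-\mu)M_1' .
\end{equation}
Partial derivatives are taken with $h$, $k$ and the Casimir functions fixed.
These equations confirm that $k$ is conserved.

Now introduce
$$
z_{1,2}=M_1\pm im,\qquad \delta=z_1-z_2,\qquad
D_f=\frac{i}{2\theta}\{\,\cdot\,,f\},
$$
$$
S(z,\zeta)=(z\zeta-h)^2+4\ell(z+\zeta)-4k,\qquad R(z)=S(z,z).
$$
Below, $R$ and its derivative $R_z$ are evaluated at $z_1$. For $\eta=D_hz_1$
and $\bar\eta=-D_hz_2$ the preceding formulas read
\begin{equation}\label{eta}
\begin{gathered}
4\eta\bar\eta=4F=\xi\delta^2-S(z_1,z_2),\qquad
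\eta-\bar\eta=(M_3-\mu)\delta,\\
D_h\eta=-F_{z_2}+(2M_3-\mu)\eta .
\end{gathered}
\end{equation}
We eliminate $M_3$ and $\bar\eta$, using
$S(z_1,z_2)=R-\frac12\delta R_z+z_1^2\delta^2$, and obtain
\begin{equation}\label{Deta}
D_h\eta=\frac{4\eta^2+R}{2\delta}+\mu\eta-\frac{R_z}{8}.
\end{equation}

For the second flow put $B=J_2+NG$. Then
$$
\tfrac12\{M_1,k\}=y_2y_3-NJ_3+BM_2-(x_0+\kappa G)M_2M_3,\qquad
\tfrac12\{M_2,k\}=\ell M_3-BM_1,
$$
and therefore
\begin{equation}\label{Dk}
\delta\,D_kz_1=(z_1^2-h)B-2\ell(y_3+\lambda M_1+z_1M_3)+2kM_3 .
\end{equation}
Indeed, the left side is $-M_2\{M_1,k\}-im\{M_2,k\}$. The coefficients of $im$
agree at once. The other terms agree because
$$
y_1J_2+\ell y_3-M_3(y_1^2+y_3^2)=M_2y_2y_3,\qquad
Gy_1-\ell M_1=M_3J_2-M_2J_3 .
$$

\subsection{Separating Variables and Separated Equations}

We need three polynomials with conserved coefficients:
\begin{equation}\label{poly}
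\begin{aligned}
\Delta(s)&=s^3-hs^2+ks-\ell^2,\\
Q(s)&=\kappa s^3+x_0s^2-c_0s+\ell^2=(r^2+b^2s)(xs^2-cs+l^2),\\
\theta^2P(s)&=\theta^2s^2-(h-x_0-\lambda^2)s+k-c_0 .
\end{aligned}
\end{equation}
They satisfy $\theta^2sP=\Delta+Q+\lambda^2s^2$. Up to a constant factor, the
classical Kovalevskaya variables are the roots of $\mathcal U(s;z_1,z_2)$, where
$$
\mathcal U(s;z,\zeta)=s^2-hs+
\frac{S(z,\zeta)s+4\ell^2-2\ell(z+\zeta)(h+z\zeta)+k(z+\zeta)^2}{(z-\zeta)^2}.
$$
We shall keep this polynomial and change its last argument. Put
$$
Y=\sqrt{-R},\quad e=-\frac{R_z}{4Y},\quad n=h-z_1^2,\quad
s_3=z_1^2+e^2,\quad \alpha=\frac{2\eta}{Y},
$$
and, for a parameter $\sigma$,
\begin{equation}\label{UVW}
\begin{aligned}
4U_\sigma(s)&=(n-2s-2\sigma e)^2+(Y-2\sigma z_1)^2-4\sigma^2s,\\
2V_\sigma(s)&=e(n-2s)+z_1Y+2\sigma(s-s_3),\\
W(s)&=\alpha s-2Y^{-1}D_kz_1 .
\end{aligned}
\end{equation}
The definitions give $2\ell=z_1n-Ye$ and $4k=n^2+8\ell z_1+Y^2$. With these,
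expansion shows that
\begin{gather}
\Delta=V_\sigma^2+(s-s_3)U_\sigma,\label{id1}\\
U_{\sigma+\epsilon}=U_\sigma-2\epsilon V_\sigma-\epsilon^2(s-s_3),\qquad
U_\sigma=\mathcal U(s;z_1,z_1-Y/\sigma).\label{shift}
\end{gather}
The classical variables correspond to $\sigma_0=Y/\delta$.

To choose $\sigma$ we express $P$ through~(\ref{UVW}). Let
$$
q_0=M_3,\qquad q_1=y_3+\lambda M_1,\qquad q_2=2M_1q_1-\rho M_3+2\lambda M_2^2,
$$
$$
A(s)=(q_2-hq_0)^2+8\ell q_0q_1-4kq_0^2+4s(q_0q_2-q_1^2).
$$
Quantities of this kind occur in the transformations of~\cite{HH,KT}, and on
$e(3)$ formula~(\ref{PA}) below is a form of the Clebsch integrals
of~\cite{KT}. Substitution gives
$$
\begin{gathered}
q_2-hq_0=-2B,\qquad q_0q_2-q_1^2=\mu^2m^2-F,\\
X:=q_1-z_1q_0=-\eta-\tfrac12\mu\delta,\qquad
q_0z_1^2-2q_1z_1+q_2=\delta\eta .
\end{gathered}
$$
We claim that
\begin{equation}\label{PA}
P=\mathcal U(s;z_1,z_2)-A/\delta^2 .
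\end{equation}
By~(\ref{eta}) and $\delta^2=-4m^2$, the coefficient of $s$ on the right is
$\xi+\mu^2-h$, as required. Equality of the constant terms means that
$$
kG-c_0M_2^2=B^2-\ell^2+2\ell(GM_1+M_1y_1+M_3y_3).
$$
By~(\ref{k}) this is the identity
$(M_1^2+M_3^2)(y_1^2+y_3^2)=J_2^2+(M_1y_1+M_3y_3)^2$.

Next, write $A$ in terms of $q_0$, $X$, $\delta\eta$ and complete the square
in $q_0$:
$$
-A=(Yq_0+Z)^2-\bigl[Z^2+(\delta\eta+2z_1X)^2-4sX^2\bigr],\qquad
Z=2eX+(n-2s)\frac{\delta\eta}{Y}.
$$
Equation~(\ref{Dk}) says that $Yq_0+Z=-\delta W$. Since
$X=-(\sigma_0+\mu/\alpha)\delta\eta/Y$, the square bracket equals
$\delta^2\alpha^2U_{\sigma_0+\mu/\alpha}$. Thus~(\ref{PA}) and~(\ref{shift})
give
$$
P=W^2+(1-\alpha^2)U_{\sigma_0}+2\mu\alpha V_{\sigma_0}+\mu^2(s-s_3).
$$
From now on we take
\begin{equation}\label{sigma}
\sigma=\frac{Y}{\delta}+\frac{\mu}{\alpha-1},\qquad U=U_\sigma,\qquad
V=V_\sigma .
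\end{equation}
By~(\ref{shift}) the last identity becomes
\begin{equation}\label{id2}
P+2\mu V-W^2=(1-\alpha^2)U .
\end{equation}

The separating variables $s_1,s_2$ are the roots of $U$. Equivalently,
\begin{equation}\label{sep}
\mathcal U(s_j;z_1,\hat z_2)=0,\qquad
\frac1{z_1-\hat z_2}=\frac1{z_1-z_2}+\frac{\mu}{2\eta-\sqrt{-R(z_1)}} .
\end{equation}
Put $V_j=V(s_j)$, $v_j=V_j+\lambda s_j$ and $w_j=i\theta W(s_j)$. At $s=s_j$
the identities~(\ref{id1}) and~(\ref{id2}) yield
\begin{gather}
v_j^2+s_jw_j^2+Q(s_j)=0,\label{surf}\\
w_j^2+2\lambda v_j+\theta^2s_j^2+(x_0-\lambda^2)s_j-c_0=hs_j-k .\label{stack}
\end{gather}
The first relation contains neither $h$ nor $k$. It allows us to define momenta
$p_j$ by
\begin{equation}\label{mom}
v_j=\sqrt{-Q(s_j)}\,\cos(2p_j\sqrt{s_j}),\qquad
w_j=\sqrt{-Q(s_j)}\;\frac{\sin(2p_j\sqrt{s_j})}{\sqrt{s_j}} .
\end{equation}

\subsection{Poisson Brackets of the Separating Variables}

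Let $\Sigma$ be the surface $v^2+sw^2+Q(s)=0$ with the bracket
$$
\{s,w\}=2v,\qquad \{v,s\}=2sw,\qquad \{w,v\}=w^2+Q_s .
$$
In the parametrization~(\ref{mom}) this bracket is $\{s,p\}=1$. We must
therefore show that the map $\Phi=(s_j,w_j,v_j)_{j=1,2}$ from a level of the
Casimir functions to $\Sigma\times\Sigma$ is Poisson.

On $\Sigma\times\Sigma$, for $s_1\ne s_2$, the St\"ackel
relations~(\ref{stack}) define commuting functions $h,k$. Define
$U=(s-s_1)(s-s_2)$, and define linear polynomials $V,W$ by their values at
$s_1,s_2$. Then~(\ref{id1}) and~(\ref{id2}) hold there, the first defining
$s_3$. Let $\alpha$ and $\nu$ be the slopes of $W$ and $V$. All these objects
pull back under $\Phi$ to those with the same names, and $\nu$ pulls back to
$\sigma-e$. The proof has four steps.

\medskip
1. \emph{On both spaces}
\begin{equation}\label{flows}
D_hs_3=2\alpha V(s_3),\quad D_ks_3=-2W(0)V(s_3),\quad
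D_h\alpha=(\alpha^2-1)\nu-\mu .
\end{equation}

On $\mathcal L_x$ we have $Y_z=2e$ and $Ye_z=h-3z_1^2-2e^2$. Hence
$\partial s_3/\partial z_1=4V(s_3)/Y$, which gives the first two equations. The
third follows from~(\ref{sigma}), since~(\ref{Deta}) is equivalent to
\begin{equation}\label{Dalpha}
D_h\alpha=(\alpha^2-1)(Y/\delta-e)+\mu\alpha .
\end{equation}

On $\Sigma\times\Sigma$ the relations~(\ref{stack}) give
\begin{equation}\label{Ds}
D_hs_j=-\frac{2W(s_j)V_j}{U_s(s_j)},\qquad
D_ks_1=s_2D_hs_1,\qquad D_ks_2=s_1D_hs_2 .
\end{equation}
We use the simplest case of Abel's theorem: if $f$ is a fixed cubic and $g$ is
a varying linear polynomial, the three roots of $f-g^2$ satisfy
$\sum ds_j/g(s_j)=0$. With $f=\Delta$ and $g=V$ this proves the first two
equations~(\ref{flows}). Differentiating $V_j^2=\Delta(s_j)$ and
$W(s_j)^2=P(s_j)+2\mu V_j$ along the flow, we get
$$
(D_hW)(s_j)=-\frac{V(P_s-2\alpha W)+\mu\Delta_s}{U_s}\bigg|_{s_j}
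=(\alpha^2-1)V_j-\mu(s_j-s_3).
$$
The second equality uses the $s$-derivatives of~(\ref{id1}) and~(\ref{id2}).
Comparison of slopes proves the third equation.

\medskip
2. \emph{On $\Sigma\times\Sigma$ we have $\{s_3,\alpha\}=0$.}

From $i\theta\alpha=(w_1-w_2)/(s_1-s_2)$ we find
$$
\{s_j,\alpha\}=\frac{2v_j}{i\theta U_s(s_j)},\qquad
\{w_j,\alpha\}=i\theta\alpha\{s_j,\alpha\}.
$$
So the flow of $\alpha$ preserves $W$, and $ds_1/v_1+ds_2/v_2=0$ along it.
By~(\ref{id1}) and~(\ref{id2}),
$$
\theta^2sW^2-Q-(V+\lambda s)^2=U\cdot\bigl((\theta^2\alpha^2-\kappa)s-s_3\bigr).
$$
Abel's theorem with $f=\theta^2sW^2-Q$ and $g=V+\lambda s$ shows that the third
root, and with it $s_3$, is constant along this flow.

\medskip
3. \emph{The map $\Phi$ extends to some points with $M_2=0$, and
$h,k,\alpha,s_3$ are coordinates near their images.}

Let $\lambda\ne0$. On $M_2=0$ we have $\eta=\bar\eta=NM_1-y_3$ and
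$R=-4\eta^2$. Near such a point with $\eta\neq0$, take the branch of $Y$ that
equals $2\eta$ on $M_2=0$. Then $\alpha=1+\delta g$ with $g$ holomorphic. Since
$D_h\delta=\eta+\bar\eta$, equation~(\ref{Dalpha}) gives $gY=-\mu$ at
$\delta=0$. Hence $\sigma=(gY+\mu)/(\delta g)$ is holomorphic. On $M_2=0$ we
compute
$$
e=M_3,\qquad s_3=G,\qquad V(s_3)=J_2-\lambda G,\qquad W=s-G+iy_2/\theta .
$$

Choose such a point with $V(s_3)W(s_3)(s_1-s_2)\ne0$. To see that this is
possible, take $r=1$, $b=0$ and vary $\gamma_2$. The quantities $z_1,Y,e,n$
stay fixed. By the coefficient of $s$ in~(\ref{id2}), $\sigma$ is a nonconstant
linear function of $\gamma_2$. The discriminant of $U_\sigma$ is
$\sigma^4+\cdots$, so it does not vanish identically.

Suppose that a tangent vector to $\Sigma\times\Sigma$ at the image point
annihilates $h,k,\alpha,s_3$. By~(\ref{id1}) it annihilates $V(s_3)$. Since
$\alpha=1$, the variation of~(\ref{id2}) is $\mu(s-s_3)\,d\nu=W(s)\,dW(0)$.
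Setting $s=s_3$ gives $dW=0$, and then $dV=0$. Finally $dU=0$ by~(\ref{id1}),
so the vector is zero.

\medskip
4. \emph{The map $\Phi$ is Poisson.}

Work near the point of step~3, allowing the parameters to vary as well.
By~(\ref{flows}), $\Phi$ carries $D_h$ to $D_h$. On both spaces the function
$\varphi=\int^{s_3}ds/(2\sqrt\Delta)$, with $\sqrt{\Delta(s_3)}=V(s_3)$,
satisfies $D_h\varphi=\alpha$ and $D_k\varphi=-W(0)$. The flows commute, so
$D_k\alpha=-D_hW(0)$. Hence $\Phi$ also carries $D_k$ to $D_k$.

Of the six brackets between $h,k,\alpha,s_3$, only $\{\alpha,s_3\}$ remains.
The functions $\alpha-1$ and $s_3-G$ are divisible by $M_2$, and $\{M_2,G\}=0$.
Thus $\{\alpha,s_3\}=0$ on $M_2=0$, in agreement with step~2. So $\Phi$
preserves the bracket at the points of this hypersurface. The flow of $h$
preserves the bracket on each space, and it is transversal to the hypersurface
because $\dot M_2=-\eta\ne0$. Therefore $\Phi$ is Poisson on an open set.

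Finally, $R(z_1)$ is not a square: for $r=1$, $b=0$ it has degree one in
$\gamma_2$, with coefficient $8iM_2^2$. The manifold of all
$(\bs M,\bs\gamma,x,r,b,\lambda,\theta,Y)$ with $\theta^2=1+xb^2\neq0$ and
$Y^2=-R\ne0$ is therefore connected. By analytic continuation $\Phi$ is Poisson
wherever it is defined.

\medskip
We have proved the first main result.

\emph{Let $x,r,b,\lambda$ be arbitrary with $1+xb^2\ne0$. On every level of
$l,c$, for either sign of $Y$, and wherever
$M_2Y(\alpha-1)(s_1-s_2)Q(s_1)Q(s_2)\ne0$, the
variables~(\ref{sep}),~(\ref{mom}) satisfy
$$
\{s_1,s_2\}=\{p_1,p_2\}=0,\qquad \{s_i,p_j\}=\delta_{ij}
$$
in the bracket~(\ref{br}). They obey the separated equations~(\ref{stack}), and
hence}
\begin{equation}\label{main}
\Bigl(\sqrt{-Q(s_j)}\,\cos(2p_j\sqrt{s_j})-\lambda s_j\Bigr)^2
=s_j^3-hs_j^2+ks_j-\ell^2,\qquad j=1,2 .
\end{equation}

{\footnotesize
This domain is nonempty on every level with $Q\not\equiv0$. All formulas are
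homogeneous in $\bs M,\lambda,\bs y,x_0$ with weights $1,1,2,2$. Take
$\lambda=x_0=M_3=0$ and $\bs y=(-tM_2,tM_1,y_3)$ with $y_3^2=-G(t^2+\kappa G)$,
so that $\ell=c_0=0$. For generic $M_1,M_2$ and $t\to\infty$,
$$
R\sim4Gt^2,\quad R+4\eta^2\sim8tM_2^2(i\theta M_1-M_2),\quad
s_1+s_2\sim Gt^2/m^2,\quad s_1s_2\sim M_1^4t^2/m^2 .
$$
Thus $Y(\alpha-1)(s_1-s_2)\ne0$. Also $s_j\neq0$, so by homogeneity $ds_j\ne0$
along the level. Since $\bs J\ne0$, the differentials of $\ell,c_0$ are
independent. The same conditions can therefore be met for all small
$\lambda,x_0,\ell,c_0$, and by scaling for all values. As $s_j$ is not
constant, $Q(s_j)\not\equiv0$. The vector $\bs\gamma$ is recovered from $\bs y$
and $l$ wherever $G(r^2+b^2G)\ne0$.\par}

\subsection{The Abel Equations and the Action Variables}

By~(\ref{Ds}), the two points $(s_j,V_j,w_j)$ move on the curve
\begin{equation}\label{curve}
V^2=\Delta(s),\qquad w^2=-\theta^2P(s)-2\lambda V
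\end{equation}
according to
$$
\frac{ds_1}{w_1V_1}+\frac{ds_2}{w_2V_2}=0,\qquad
\frac{s_1\,ds_1}{w_1V_1}+\frac{s_2\,ds_2}{w_2V_2}=2\,dt .
$$
For generic constants,~(\ref{curve}) is a double cover of an elliptic curve
with four branch points, so its genus is three. On $e(3)$ it is the spectral
curve of the elliptic Lax matrix of~\cite{KT}.

Solving~(\ref{stack}) for $p=p(s;h,k)$ gives the complete integral
$\sum_j\int^{s_j}p\,ds$ of the Hamilton--Jacobi equation. Here
$\partial p/\partial h=s/(4wV)$ and $\partial p/\partial k=-1/(4wV)$. The
action $I$ belonging to a cycle on the Liouville tori is therefore determined by
$$
\frac{\partial I}{\partial h}=\frac1{8\pi}\oint\sum_j\frac{s_j\,ds_j}{w_jV_j},
\qquad
\frac{\partial I}{\partial k}=-\frac1{8\pi}\oint\sum_j\frac{ds_j}{w_jV_j}.
$$

{\bf Remark 1.} {\it For $\lambda=0$ we have $\hat z_2=z_2$, and the square
root disappears from~(\ref{sep}). The quadratures then involve only the curve
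$(wV)^2=-\theta^2P\Delta$ of genus two. If also $b=0$, these are the variables
and quadratures of~\cite{KK,BMK}.}

\section{The Kovalevskaya Gyrostat in Two Fields}

\subsection{The Lax Matrix and the Integrals}

Now let $x=0$ and add a second field $\bs\beta$, with
$\{M_i,\beta_j\}=-\varepsilon_{ijk}\beta_k$ and
$\{\beta_i,\beta_j\}=\{\beta_i,\gamma_j\}=0$. We keep $N=M_3-\lambda$; all
other auxiliary notation is new. The Hamiltonian is
$$
H=\tfrac12(M_1^2+M_2^2)+M_3N+\gamma_1+\beta_2 .
$$
The Casimir functions are $\bs\gamma^2$, $\bs\beta^2$, $(\bs\gamma,\bs\beta)$.
Put $\bs\gamma_\pm=(\bs\gamma\pm i\bs\beta)/\sqrt2$ and
$\bs e_\pm=(\bs e_1\pm i\bs e_2)/\sqrt2$, and assume that
\begin{equation}\label{irr}
(\bs\gamma\times\bs\beta)^2\ne0,\qquad \bs\gamma_\pm^2\ne0 .
\end{equation}
For real fields this excludes only parallel fields and orthogonal fields of
equal strength. In both excluded cases a linear integral reduces the problem to
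two degrees of freedom.

Extend $\mathbb C^3$ to $\mathbb C^5$ by isotropic vectors $\bs f_\pm$
orthogonal to $\mathbb C^3$, with $(\bs f_+,\bs f_-)=1$. Write
$(\bs a\wedge\bs b)\bs v=\bs a(\bs b,\bs v)-\bs b(\bs a,\bs v)$, and let
$\widehat{\bs M}$ act as $\bs M\times{}$ on $\mathbb C^3$ and as zero on
$\bs f_\pm$. On $so(5)$ put $\langle X,Y\rangle=\frac12\operatorname{tr}XY$.
After a change of gauge and of spectral parameter, the Lax matrix of~\cite{RS}
is
$$
\begin{gathered}
L(u)=\widehat{\bs M}-iN\bs f_+\wedge\bs f_-+\bs a_+\wedge\bs f_+
+\bs a_-\wedge\bs f_-,\\
\bs a_+=u\bs e_++\bs\gamma_+,\qquad \bs a_-=\bs e_-+\bs\gamma_-/u .
\end{gathered}
$$
Denote its eigenvalues by $0,\pm\nu_1,\pm\nu_2$. It annihilates its vector of
Pfaffians, a constant multiple of $*(L\wedge L)$:
$$
\bs K(u)=N\bs M+i\bigl[\bs a_+\times\bs a_-+(\bs M,\bs a_+)\bs f_+
-(\bs M,\bs a_-)\bs f_-\bigr]=u\bs K_1+\bs K_0+u^{-1}\bs K_{-1}.
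$$
Explicitly,
$$
\begin{gathered}
\bs K_1=\bs e_3+i(\bs M,\bs e_+)\bs f_+,\qquad
\bs K_{-1}=\bs\gamma\times\bs\beta-i(\bs M,\bs\gamma_-)\bs f_-,\\
\bs K_0=N\bs M+\bs e_1\times\bs\beta+\bs\gamma\times\bs e_2
+i(\bs M,\bs\gamma_+)\bs f_+-i(\bs M,\bs e_-)\bs f_- .
\end{gathered}
$$
The spectral invariants are
\begin{equation}\label{inv}
\begin{aligned}
\nu_1^2+\nu_2^2&=\langle L,L\rangle
=-2u-2H-\lambda^2-(\bs\gamma^2+\bs\beta^2)/u,\\
\nu_1^2\nu_2^2&=\bs K^2=u^2+2Hu+I_1+I_2/u+(\bs\gamma\times\bs\beta)^2/u^2 .
\end{aligned}
\end{equation}
Here $I_1=\bs K_0^2+2(\bs K_1,\bs K_{-1})$ and $I_2=2(\bs K_0,\bs K_{-1})$ are
the two additional integrals.

\subsection{Separating Variables}

As in Sklyanin's method~\cite{Skl}, the coordinates will be the zeros of a
function built from $L(u)$ and a normalizing vector. Normalizing vectors that
depend on the phase point occur, for example, in~\cite{KNS}. The essential
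point here is the following choice:
\begin{equation}\label{n}
(\bs n,\bs K_1)=(\bs n,\bs K_0)=(\bs n,\bs K_{-1})=0,\qquad \bs n^2=0 .
\end{equation}
If the Gram determinant $\mathcal G$ of the three vectors is nonzero, their
orthogonal complement is a plane with two distinct isotropic lines. For a
nonisotropic $\bs g$ in this plane they are spanned by
$$
\bs n=\pm\sqrt{-\mathcal G}\;\bs g
+*(\bs K_1\wedge\bs K_0\wedge\bs K_{-1}\wedge\bs g).
$$
Put
\begin{equation}\label{B}
\mathcal B(u)=\bigl(L(u)\bs n,\,L(u)\bs n\bigr).
\end{equation}
The image of $\bs e_+\wedge\bs f_+$ is isotropic, so $u^2\mathcal B(u)$ has
degree at most three. Call a point, with a chosen $\bs n$, \emph{regular} if
$\mathcal G\ne0$, this polynomial has three distinct nonzero roots
$u_1,u_2,u_3$, and each $L(u_j)$ has five distinct eigenvalues.

At a regular point $\bs n$ is orthogonal to the kernel of $L(u_j)$. Let
$\bs n_{\pm1},\bs n_{\pm2}$ be its components in the eigenlines of
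$\pm\nu_1,\pm\nu_2$. The equations $\bs n^2=0$ and $\mathcal B(u_j)=0$ read
$$
(\bs n_1,\bs n_{-1})+(\bs n_2,\bs n_{-2})=0,\qquad
\nu_1^2(\bs n_1,\bs n_{-1})+\nu_2^2(\bs n_2,\bs n_{-2})=0 .
$$
Both products vanish, so one component in each pair vanishes identically near
the point. Choose the signs of $\nu_1,\nu_2$ so that $\bs n=\bs n_1+\bs n_2$,
and set
\begin{equation}\label{p}
p_j=-\frac{\nu_1(u_j)+\nu_2(u_j)}{2u_j}.
\end{equation}
Thus $L^2\bs n+2u_jp_jL\bs n$ is parallel to $\bs n$ at $u=u_j$.

\medskip
{\footnotesize
Regular points exist on every leaf satisfying~(\ref{irr}), and hence fill a
Zariski dense subset of it. Put $\bs M=t\bs m$ and
$\bs n=\bs v+(n_+\bs f_++n_-\bs f_-)/t$. Assume that $\bs m^2$, $m_3$,
$\bs m^2-m_3^2$, $(\bs m,\bs\gamma_-)$ are nonzero, and let $t\to\infty$. The
system~(\ref{n}) tends to
$$
(\bs m,\bs v)=\bs v^2=0,\qquad n_-=\frac{iv_3}{(\bs m,\bs e_+)},\qquad
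n_+=-\frac{i(\bs\gamma\times\bs\beta,\bs v)}{(\bs m,\bs\gamma_-)} .
$$
Up to scale it has two simple solutions, so $\mathcal G\ne0$ for large $t$. For
one sign of $|\bs m|=\sqrt{\bs m^2}$ we have $\bs m\times\bs v=i|\bs m|\bs v$,
whence $(|\bs m|-m_3)v_3=2(\bs m,\bs e_+)(\bs e_-,\bs v)$. Substitution
in~(\ref{B}) gives
$$
u^2\mathcal B\to2u\bigl[u(\bs e_+,\bs v)+(\bs\gamma_+,\bs v)
+i(|\bs m|+m_3)n_+\bigr]\bigl[(\bs\gamma_-,\bs v)-u(\bs e_-,\bs v)\bigr].
$$
The exact constant term of $u^2\mathcal B$ is $\bs\gamma_-^2n_+^2/t^2$.

Take $\bs v$ close to an isotropic vector of the plane of $\bs\gamma,\bs\beta$,
so that $n_+$ is small and nonzero. By~(\ref{irr}),
$(\bs\gamma_\pm,\bs v)\ne0$. After a generic common rotation of
$\bs\gamma,\bs\beta,\bs m,\bs v$, two roots have finite, distinct, nonzero
limits. At these roots $\nu_{1,2}^2\sim-t^2\bs m^2,\,-t^2m_3^2$. The third root
is nonzero and is $O(n_+^2/t^2)$. By~(\ref{inv}), the numbers $u_3\nu_{1,2}^2$
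are close to the roots of
$\zeta^2+(\bs\gamma^2+\bs\beta^2)\zeta+(\bs\gamma\times\bs\beta)^2$. These are
nonzero and distinct, since the discriminant is
$4\bs\gamma_+^2\bs\gamma_-^2$.\par}

\subsection{Poisson Brackets and Separated Equations}

We again proceed in steps.

\medskip
1. \emph{Passage to an $SO(5)$-invariant bracket.}

On the space of all $L(u)=uL_1+L_0+L_{-1}/u$ with coefficients in $so(5)$,
consider the Lie--Poisson bracket
\begin{equation}\label{amb}
\{f,g\}=\langle L_0,[X,Y]\rangle
+\langle L_{-1},[X,\tilde Y]+[\tilde X,Y]\rangle .
\end{equation}
Here $X,Y$ are the gradients of $f,g$ in $L_0$, and $\tilde X,\tilde Y$ are
those in $L_{-1}$. We show that for locally $SO(5)$-invariant $f,g$ it
restricts to the bracket of the gyrostat.

Superscripts $0,\pm$ will denote components in $so(3)\oplus so(2)$ and in
$\mathbb C^3\wedge\bs f_\pm$. On the phase space
$$
L_1=E_+,\qquad L_0=\Lambda+\Gamma_++E_-,\qquad L_{-1}=\Gamma_-,
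$$
where $E_\pm=\bs e_\pm\wedge\bs f_\pm$, $\Gamma_\pm=\bs\gamma_\pm\wedge\bs f_\pm$
and $\Lambda=\widehat{\bs M}-iN\bs f_+\wedge\bs f_-$. The matrix
$T=\widehat{\bs e}_3+i\bs f_+\wedge\bs f_-$ commutes with $E_\pm$, and
$\langle T,\Lambda\rangle=-\lambda$ is constant. Invariance of $g$ means that
$\sum_a[\nabla_{L_a}g,L_a]=0$. Two consequences are
$$
[Y^-,\Lambda]+[Y^0,E_-]+[\tilde Y^0,\Gamma_-]=0,\qquad
\langle T,[Y^0,\Lambda]+[Y^-,\Gamma_+]+[\tilde Y^+,\Gamma_-]\rangle=0,
$$
and the same holds for $f$. The first identity removes from~(\ref{amb}) all
terms containing $X^+$ or $Y^+$. There remains
$$
\langle\Lambda,[X^0,Y^0]\rangle+\langle\Gamma_+,[X^0,Y^-]+[X^-,Y^0]\rangle
+\langle\Gamma_-,[X^0,\tilde Y^+]+[\tilde X^+,Y^0]\rangle .
$$
By the second identity we may subtract multiples of $T$ from $X^0,Y^0$ so that
they lie in $so(3)$. This does not change $df,dg$ along the phase space. The
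expression is then exactly the Lie--Poisson bracket in
$\bs M,\bs\gamma_+,\bs\gamma_-$.

Formulas~(\ref{n})--(\ref{p}) extend $u_j,p_j$ to invariant functions near a
regular point of the larger space. There $\bs K_1,\bs K_0,\bs K_{-1}$ mean the
three middle coefficients of the Pfaffian vector, and the eigenvalues are
continued analytically. We may therefore compute with~(\ref{amb}). For
functions $f(L(u))$ and $g(L(u'))$ with gradients $X,Y$, it takes the form
\begin{equation}\label{rat}
\{f,g\}=\frac{\langle[X,Y],\,uL(u')-u'L(u)\rangle}{u-u'} .
\end{equation}

\medskip
2. \emph{The coordinates commute.}

Freeze $\bs n$ at its value at the given point, and put
$\mathcal C(u)=(\bs K(u),\bs n)$. Let $\mathfrak s\subset so(5)$ be the
subalgebra annihilating $\bs n$. As functions of $L(u)$, both $\mathcal B$ and
$\mathcal C$ are $\mathfrak s$-invariant. Their gradients are
$2\bs n\wedge L\bs n$ and a multiple of $*(\bs n\wedge L)$, and both lie in
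$\mathfrak s$.

The two terms in the numerator of~(\ref{rat}) are multiples of the derivatives
of $g$ under conjugation by $X$ and of $f$ under conjugation by $Y$. So all the
functions $\mathcal B(u)$, $\mathcal C(u')$ commute with one another. This is
the mechanism of Thimm's method~\cite{Thimm}.

The solution of~(\ref{n}) is simple. By the implicit function theorem, the
variation of the line through $\bs n$ is a linear combination of the
differentials of the coefficients of $\mathcal C$, taken with $\bs n$ frozen.
Hence $du_j$ is a linear combination of these and of $d\mathcal B(u)|_{u=u_j}$,
the last with coefficient $-1/\mathcal B_u(u_j)$. It follows that
$\{u_j,u_k\}=0$.

\medskip
3. \emph{The momenta.}

Let $\chi_k$ be the function $\nu_1+\nu_2$ of the matrix $L(u_k)$, with the
number $u_k$ frozen. Its gradient $\Xi$ commutes with $L(u_k)$ and acts as $+1$
on the eigenlines of $\nu_1,\nu_2$. In particular $\Xi\bs n=\bs n$. The
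derivatives of $\mathcal B$ and $\mathcal C$ under conjugation by $\Xi$ are
therefore $-2\mathcal B$ and $-\mathcal C$. Now~(\ref{rat}) gives
$$
\{\mathcal B(u),\chi_k\}=\frac{2u_k\mathcal B(u)}{u-u_k},\qquad
\{\mathcal C(u),\chi_k\}=\frac{u_k\mathcal C(u)}{u-u_k}=0,\qquad
\{\chi_j,\chi_k\}=0,
$$
because $\mathcal C(u)\equiv0$ at the given point. By the expression for $du_j$
in step~2, $\{u_j,\chi_k\}=-2u_k\delta_{jk}$. Finally, $dp_k$ equals
$-d\chi_k/(2u_k)$ plus a multiple of $du_k$, which determines the remaining
brackets.

\medskip
Together with~(\ref{inv}), this proves the second main result.

\emph{For any $\lambda$ and any fields satisfying~(\ref{irr}), regular points
are Zariski dense in the leaf. Near each of them the roots $u_j$ of~(\ref{B})
and the momenta~(\ref{p}) are Darboux coordinates,
$$
\{u_j,u_k\}=\{p_j,p_k\}=0,\qquad \{u_j,p_k\}=\delta_{jk},
$$
and for $j=1,2,3$ they satisfy}
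\begin{equation}\label{main2}
\Bigl(2u_j^2p_j^2+u_j+H+\frac{\lambda^2}2
+\frac{\bs\gamma^2+\bs\beta^2}{2u_j}\Bigr)^2
=u_j^2+2Hu_j+I_1+\frac{I_2}{u_j}+\frac{(\bs\gamma\times\bs\beta)^2}{u_j^2}.
\end{equation}

The $p_j$-derivative of the left side is $-4u_j\nu_1\nu_2(\nu_1+\nu_2)\ne0$.
Since the $du_j,dp_j$ are independent, differentiation of~(\ref{main2}) shows
that its Jacobian in $H,I_1,I_2$ is nonzero. Thus
$\sum_j\int^{u_j}p(u;H,I_1,I_2)\,du$ is a complete integral of the
Hamilton--Jacobi equation, and the motion is given by the quadratures
$$
\sum_{j=1}^3\frac{\partial p}{\partial H}(u_j)\,du_j=dt,\qquad
\sum_{j=1}^3\frac{\partial p}{\partial I_a}(u_j)\,du_j=0,\quad a=1,2 .
$$

{\bf Remark 2.} {\it Both constructions depend on the sign of a square root,
$\sqrt{-R(z_1)}$ or $\sqrt{-\mathcal G}$. We do not know whether either problem,
for general parameters, admits a canonical separation by real algebraic
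coordinates.}

\end{document}
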